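\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\bigskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CN}{{\cal N}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ini}{\operatorname{in}}

\title{Arrangements of hypersurfaces:\\
Rational functions and principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $f$ be a polynomial in $r$ complex variables, and let $R_f$ be the
ring of rational functions with poles on the hypersurface $f=0$. We
view $R_f$ as a module over the ring $A$ of differential operators
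with constant coefficients. For $r=1$, Euclidean division splits this
module into the polynomials, which are torsion, and the functions
vanishing at infinity, which form a free module.

Brion and Vergne \cite[Theorem 1]{BV} proved that this picture
persists in several variables when $f$ is a product of linear forms.
They obtained a decomposition
$$R_f=G_f\oplus NG_f,$$
where $G_f$ consists of the functions which vanish at infinity in
every direction, and $NG_f$ is spanned by the functions which are
polynomial in some direction. They showed that $G_f$ is free and that
$NG_f$ is the torsion submodule. The Jeffrey-Kirwan residue is defined
from this decomposition.

The two spaces make sense for any $f$. In this article we drop the
assumption that the poles are linear, and we determine the exact range
of validity of the theorem. We may suppose that $f$ is not invariant
under any line of translations, since otherwise $R_f=NG_f$.

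One part of the theorem always holds: the sum of $G_f$ and $NG_f$ is
direct, and it meets every non-zero submodule of $R_f$ (Theorem
\ref{always}). Our main result (Theorem \ref{main}) says when this sum
is the whole of $R_f$. This happens if and only if the hypersurface
meets the hyperplane at infinity along a union of hyperplanes, has no
tangent cone containing the hyperplane at infinity, and contains its
own asymptotic cylinders. We call such $f$ admissible. Then $NG_f$ is
the torsion submodule, and the projection onto $G_f$ is given by
Euclidean divisions in one variable. If $f$ is not admissible, then
$G_f$ has no complementary submodule at all. Every hyperplane
arrangement belongs to families of non-linear admissible
hypersurfaces, of unbounded degree.

Freeness is more restrictive. For admissible $f$, the module $G_f$ is
free if and only if $f$ is a product of factors of degree one (Theorem
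\ref{rigid}). If one gives up the description by vanishing at
infinity, there is again a statement for all $f$ (Theorem \ref{free}).
We find the largest free summand of $R_f$, and we show that $R_f$ is
the sum of a free module and a torsion module exactly when two
topological invariants agree. This is the case for determinants,
Pfaffians, and non-degenerate quadratic forms in an even number of
variables.

The developments of \cite{BV} that we know of all concern linear
poles. Terao \cite{T} and Horiuchi and Terao \cite{HT} computed
Poincar\'e series. De Concini and Procesi \cite{DCP} decomposed $R_f$
along all the flats of the arrangement. Guo, Paycha and Zhang
\cite{GPZ} obtained such decompositions, and a residue, for
meromorphic germs with linear poles. For recent work on partial
fractions and on the related power ideals, see \cite{KY} and
\cite{CL}. Corollary \ref{flats} extends the decomposition along flats
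to admissible hypersurfaces. For arbitrary denominators one has the
partial fractions of Leinartas \cite{L}, but these are not unique, and
they do not give a splitting of $A$-modules.

We use the theorem of Brion and Vergne, and do not reprove it. The
proof of Lemma \ref{poles} refines an argument of theirs. The leading
coefficients $f_z$ below play the role of the localizations of Atiyah,
Bott and G{\aa}rding \cite{ABG}. The rank of the $A$-module $R_f$ is
the rank of a Fourier transform, for which general formulas are due to
Brylinski \cite{Br} and to Ito and Takeuchi \cite{IT}.

\section{Rational functions with poles on a hypersurface}

Let $V$ be a complex vector space of dimension $r\geq 1$. Let $S(V)$
be the ring of polynomial functions on $V^*$, and $K$ its field of
fractions. We set $A=S(V^*)$, where $z\in V^*$ acts on $K$ by the
derivation $\partial(z)$. For a non-constant $f\in S(V)$, we set
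$R_f=S(V)[1/f]$.

Let $z\in V^*$ be non-zero. For $\phi\in K$, we denote by
$\deg_z\phi$ the degree of $t\mapsto\phi(y+tz)$ for generic $y$, with
$\deg_z0=-\infty$. Operators in $A$ do not increase this degree.
Choose $t\in V$ with $\langle t,z\rangle=1$, and let $K^z$ be the
kernel of $\partial(z)$. Then $K=K^z(t)$, and we have a decomposition
of $A$-modules
$$K=K^z[t]\oplus\{\phi\in K;\ \deg_z\phi<0\}.$$
We denote by $P_z$ the projection onto the first summand. It commutes
with $A$. Elements of $K^z[t]$ are called {\bf polynomial along} $z$;
they are the functions killed by a power of $\partial(z)$.

For a non-zero polynomial $g$, we denote by $g_z\in S(z^\perp)$ its
leading coefficient in $t$, and by $g^+$ its homogeneous part of
highest degree. Both are multiplicative in $g$. We always have
$\deg_zg\geq\deg_zg^+$, and we call $z$ {\bf exceptional} for $g$ if
this inequality is strict. A direction is exceptional for a product if
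and only if it is exceptional for one of the factors. If $z$ is not
exceptional, then $(g_z)^+=(g^+)_z$. We set
$$L(g)=\{z\in V^*;\ \partial(z)g=0\}.$$
This subspace is contained in $L(g^+)$, and in $L(g')$ for any factor
$g'$ of $g$. We say that $g$ is {\bf essential} if $L(g)=0$.

A function $\phi$ {\bf vanishes at infinity} if $\deg_z\phi<0$ for all
$z\neq0$. Let $G_f$ be the space of such functions in $R_f$. Let
$NG_f$ be the span of the elements of $R_f$ which are polynomial along
some direction, that is, whose denominator is not essential. Both are
$A$-submodules of $R_f$.

We say that $f$ is {\bf admissible} if the following conditions hold.
\begin{itemize}
\item[(a)] The form $f^+$ is a product of linear forms, and no
direction is exceptional for $f$.
\item[(b)] For every $z\neq0$, the polynomial $f_z$ divides a power of
$f$.
\end{itemize}
The cylinder $f_z=0$ is the affine part of the tangent cone to the
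projective closure of $f=0$ at the point at infinity $[z]$. This cone
contains the hyperplane at infinity exactly when $z$ is exceptional.
Thus (a) and (b) are the conditions stated in the introduction.

\begin{theorem}\label{main}
For an essential polynomial $f$, the following conditions are
equivalent:

1) $R_f=G_f\oplus NG_f$.

2) $G_f$ is a direct summand of the $A$-module $R_f$.

3) $f$ is admissible.

\noindent
When they hold, $G_f$ is torsion-free and $NG_f$ is the torsion
submodule of $R_f$.
\end{theorem}

\begin{theorem}\label{always}
For every non-constant $f$, we have $G_f\cap NG_f=0$, and every
non-zero $A$-submodule of $R_f$ contains a non-zero element of $G_f$
or of $NG_f$.
\end{theorem}

The proofs are completed in section 5. The equivalence of 1) and 3) is
proved in sections 2 to 4, which are valid over any algebraically
closed field of characteristic zero.

\bigskip\noindent
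{\bf Example.} A plane curve is admissible if and only if none of its
branches is tangent to the line at infinity, and it contains all its
asymptotes. For $f=x_1x_2(x_1x_2-1)$, here is a decomposition as in
1):
$$\frac{x_1^n}{x_1x_2-1}=\frac{1}{x_2^n(x_1x_2-1)}
+\sum_{j=0}^{n-1}\frac{x_1^j}{x_2^{n-j}}.$$

\noindent
{\bf Example.} Let $\Delta$ be a finite set of non-zero vectors
spanning $V$. Let $u$ be any polynomial in variables $X_\alpha$
($\alpha\in\Delta$), of degree at most $n\geq1$ in each, with
$u(0)=1$. For $I\subset\Delta$, substitute $X_\alpha=1/\alpha$ for
$\alpha\in I$ and $X_\alpha=0$ otherwise, and multiply by
$\prod_{\alpha\in I}\alpha^n$. This gives a polynomial $g_I$ with
$g_I^+=\prod_{\alpha\in I}\alpha^n$. It has no exceptional direction,
and $(g_I)_z$ is a scalar multiple of $g_{I\cap z^\perp}$. Hence
$f=\prod_Ig_I$ is admissible. For instance, $f$ may be the product of
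all principal minors of ${\rm diag}(\alpha)_{\alpha\in\Delta}-C$,
where $C$ is any constant matrix. The case $u=1$, or $C=0$, is that of
\cite{BV}.

\bigskip\noindent
{\bf Remark.} In \cite{BV}, vanishing at infinity is tested on all
lines $y+tz$ with $f(y)\neq0$. Under (b) this is equivalent to our
definition, because $f(y)\neq0$ implies $f_z(y)\neq0$.

\bigskip
We begin with three lemmas. Let $\CN\subset K$ be the space of
functions killed by some product $\partial(z_1)\cdots\partial(z_n)$
with all $z_i\neq0$. It contains $NG_f$.

\begin{lemma}\label{poles}
Let $L$ be a subspace of $V^*$. Let $\nu\in\CN$ satisfy $\deg_z\nu<0$
for all non-zero $z\in L$. Then $\nu$ has no pole along any
irreducible polynomial $g$ such that $L(g)\subset L$. If $L=V^*$, then
$\nu=0$. In particular, $G_f\cap\CN=0$.
\end{lemma}
\begin{proof}
For non-zero $z\in L$, the operator $\partial(z)$ is injective on
$A\nu$, since the elements of $A\nu$ have negative degree along $z$.
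We may therefore delete these factors from a product which kills
$\nu$. So $\nu$ is killed by a product of operators $\partial(z_i)$
with $z_i\notin L$. If $L=V^*$, this product is empty.

If $z\notin L(g)$, then $\partial(z)g$ is not divisible by $g$. Hence
$\partial(z)$ turns a pole of order $n\geq1$ along $g$ into a pole of
order $n+1$. This proves the assertion on poles.
\end{proof}

We recall the result of \cite[Theorem 1]{BV} in the form that we need.
Let $\Delta$ be as in the second example, and write $R_\Delta$,
$NG_\Delta$ for $R_f$, $NG_f$ when $f=\prod_{\alpha\in\Delta}\alpha$.
Let $G_\Delta$ be the span of the fractions
$1/\prod_{\alpha\in\kappa}\alpha^{n_\alpha}$, where
$\kappa\subset\Delta$ spans $V$ and $n_\alpha\geq1$. Then
$R_\Delta=G_\Delta\oplus NG_\Delta$, and $G_\Delta$ is a free
$A$-module. It equals $G_f$, by Lemma \ref{poles}.

Every $\phi=a/b$ in $K$ has an expansion
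$\phi(\lambda y)=\sum_{j\leq j_0}\lambda^j\phi_j(y)$ at
$\lambda=\infty$. The {\bf component} $\phi_j$ is homogeneous of
degree $j$, and its denominator divides a power of $b^+$. The
derivations $\partial(z)$ act term by term on this expansion.

\begin{lemma}\label{expand}
For $\phi=a/b$ and $z\neq0$, we have
$\deg_z\phi\leq\sup_j\deg_z\phi_j$. If $z$ is not exceptional for $b$,
then equality holds, and $(P_z\phi)_j=P_z(\phi_j)$ for all $j$.
\end{lemma}
\begin{proof}
Each homogeneous part of $a$ is a finite sum of products $b_i\phi_j$,
which gives the inequality. Suppose that $z$ is not exceptional, and
write $b=b^+(1-u)$. The components of $u$ have negative total degree,
and degree at most $0$ along $z$. The expansion
$\phi=\sum_{n\geq0}au^n/b^+$ then gives
$\deg_z\phi_j\leq\deg_z\phi$.

The components of $P_z\phi$ are polynomial along $z$. The function
$\phi-P_z\phi$ has a denominator of the form $b\,b_z^m$, for which $z$
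is not exceptional. So its components have negative degree along $z$.
The last assertion follows.
\end{proof}

\begin{lemma}\label{linear}
Let $f$ be admissible, and let $\alpha$ be a linear factor of $f^+$.
Then $\alpha-c$ divides $f$ for some $c\in\C$.
\end{lemma}
\begin{proof}
Among the irreducible factors $g$ of $f$ such that $\alpha$ divides
$g^+$, choose one with $L(g)$ maximal. Then $L(g)\subset\ker\alpha$.
Suppose that some $z\in\ker\alpha$ is not in $L(g)$. Then $\alpha$
divides $(g^+)_z=(g_z)^+$, and $g_z$ is invariant under $L(g)+\C z$.
By (b), the irreducible factors of $g_z$ divide $f$. This contradicts
the choice of $g$. Thus $g$ is an irreducible polynomial in $\alpha$.
\end{proof}

\section{The principal part}

In this section $f$ is essential and satisfies (a). Since
$\deg_zf^+=\deg_zf>0$ for all $z\neq0$, the set $\Delta$ of linear
factors of $f^+$ (taken up to scalars) spans $V$. A non-zero
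$z\in V^*$ is called an {\bf edge} if $\Delta\cap z^\perp$ spans
$z^\perp$. Let $z_1,\ldots,z_m$ be the edges, up to scalars and in any
order. We set
$$E=(1-P_{z_1})\cdots(1-P_{z_m}).$$

\begin{proposition}\label{princ}
Assume that (b) holds for $z_1,\ldots,z_m$. Then
$$R_f=G_f\oplus NG_f,\qquad NG_f=\sum_{i=1}^mP_{z_i}R_f,$$
and the projection onto $G_f$ is $E^r$. Moreover, $G_f$ is
torsion-free and $NG_f$ is the torsion submodule.
\end{proposition}
\begin{proof}
Division by a power of $f$, with respect to the variable $t$, only
introduces powers of $f_z$ as denominators. So each $P_{z_i}$
preserves $R_f$. For the same reason it preserves $R_\Delta$.

We first show that $E^r$ projects $R_\Delta$ onto $G_\Delta$. Clearly
$E$ is the identity on $G_\Delta$. For a subspace $L\subset V^*$, let
$R(L)$ consist of the elements of $R_\Delta$ which are polynomial
along all directions of $L$. Let $N_j$ be the sum of the $R(L)$, over
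the subspaces $L$ of dimension at least $j$ which are spanned by
edges. Then $N_1=NG_\Delta$ and $N_{r+1}=0$. Since $P_{z_i}$ commutes
with $A$, it maps $R(L)$ into $R(L+\C z_i)$; in particular it
preserves every $N_j$. Let $L$ be spanned by edges, of dimension
$j\geq1$. On $R(L)$, the operator $1-P_{z_i}$ is zero if $z_i\in L$,
and is the identity modulo $N_{j+1}$ otherwise. Hence
$EN_j\subset N_{j+1}$, and $E^r$ kills $NG_\Delta$.

Now let $\phi\in R_f$. Its components lie in $R_\Delta$. By Lemma
\ref{expand}, we have $(E^r\phi)_j=E^r(\phi_j)\in G_\Delta$, and
therefore $E^r\phi\in G_f$. On the other hand,
$\phi-E^r\phi\in\sum_iP_{z_i}R_f\subset NG_f$. The sum is direct by
Lemma \ref{poles}.

Finally, let $\gamma\in G_f$ be non-zero. By Lemma \ref{expand}, its
highest non-zero component lies in $G_\Delta$. If a non-zero $D\in A$
killed $\gamma$, the part of lowest order of $D$ would kill this
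component. This is impossible because $G_\Delta$ is free. Since $NG_f$
is torsion, the last assertion follows.
\end{proof}

The decomposition can be continued along all flats. Let $f$ be
admissible, and let $W\subset V$ be spanned by a subset of $\Delta$.
Let $f^W$ be the product of the irreducible factors of $f$ which lie
in $S(W)$. If $W\neq0$, then $f^W$ is an admissible polynomial on
$W^*$, and it is essential by Lemma \ref{linear}. We denote by $G_W$
the corresponding space of functions on $W^*$ vanishing at infinity.
We set $G_0=\C$, and we choose a complement $W'$ to each $W$.

\begin{corollary}\label{flats}
For essential admissible $f$, multiplication gives an isomorphism of
$A$-modules
$$\bigoplus_WG_W\otimes S(W')\simeq R_f.$$
\end{corollary}
\begin{proof}
By (a), a divisor $b$ of a power of $f$ lies in $S(W_1)$, where $W_1$
is spanned by the linear factors of $b^+$. So Proposition \ref{princ},
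applied to $f^W$, shows that $S(V)[1/f^W]$ is the sum of $G_WS(W')$
and of the rings $S(V)[1/f^{W_1}]$ with $W_1\subsetneq W$.
Surjectivity follows by induction on $\dim W$.

For $z\in W^\perp$, the operator $\partial(z)$ is locally nilpotent on
$G_W\otimes S(W')$. For $z\notin W^\perp$ it is injective there, being
the sum of an injective operator on $G_W$ and of a locally nilpotent
operator on $S(W')$. Consider a relation $\sum\phi_W=0$, and take $W$
maximal with $\phi_W\neq0$. Every other term is killed by a power of
some $\partial(z)$ with $z\notin W^\perp$. The product of these powers
kills $\phi_W$, a contradiction.
\end{proof}

\section{Hypersurfaces which admit a principal part}

We now prove the converse, under a hypothesis weaker than 1).
Throughout this section, $f$ is essential and
$$R_f\subset G_f+\CN.\leqno(*)$$

\begin{lemma}\label{noexc}
No direction is exceptional for $f$.
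\end{lemma}
\begin{proof}
Let $X(g)$ be the set of exceptional directions of a polynomial $g$.
It is constructible, stable under translation by $L(g)$, and contained
in the cone $g^+=0$. Suppose that $X(f)$ is not empty, and let $X$ be
an irreducible component of its closure. Choose $z\in X\cap X(f)$ so
general that, for every irreducible factor $g$ of $f$ with
$z\in X(g)$, the closure of $X(g)$ contains $X$. For such $g$, the set
$X$ is a component of this closure, and so it is stable under $L(g)$.
Let $L$ be the sum of these spaces $L(g)$. As $X\neq V^*$, we have
$L\neq V^*$. Choose a non-zero $\ell\in V$ vanishing on $L$.

Set $\phi=\ell^n/f$, and write $\phi=\gamma+\nu$ as in $(*)$. Because
$f$ is essential, $\phi$ has negative degree along every direction of
$L$; so does $\nu$. By Lemma \ref{poles}, $\nu$ has no pole along the
factors of $f$ for which $z$ is exceptional. Let $b$ be the product of
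these factors, with their multiplicities in $f$. We obtain
$$\gamma=\frac{a}{bc},\qquad\nu=\frac{a'}{c},$$
where $a,a',c$ are polynomials and $z$ is not exceptional for $c$.

Use linear coordinates $t,x_2,\ldots,x_r$, where
$\langle t,z\rangle=1$ and $\langle x_i,z\rangle=0$. For $\theta>0$,
give weight $1+\theta$ to $t$ and weight $1$ to each $x_i$. Denote by
$w(g)$ the weighted degree of $g$, and by $\ini(g)$ its part of
highest weight. We have
$$w(g)\leq\deg g+\theta\deg_zg.$$
If $z$ is not exceptional for $g$, then equality holds, and $\ini(g)$
is homogeneous separately in $t$ and in $(x_2,\ldots,x_r)$; we say
that it is bihomogeneous. In $f$, no monomial maximizes both $\deg$
and $\deg_z$. So the bidegree of $\ini(f)$ for small $\theta$ differs
from its bidegree for large $\theta$. Hence we can fix $\theta>0$ such
that $\ini(f)$ is not bihomogeneous.

Since $\gamma$ vanishes at infinity, we have $\deg_z\gamma<0$. We also
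have $\deg\gamma<0$, the total degree being the degree along a generic
direction. Therefore
$$w(\gamma)\leq\deg\gamma+\theta\deg_z\gamma
+\bigl(\deg b+\theta\deg_zb-w(b)\bigr)$$
is bounded above independently of $n$, whereas $w(\phi)\geq n-w(f)$.
For large $n$, the functions $\phi$ and $\nu$ thus have the same part
of highest weight:
$$\ini(\ell)^n\ini(c)=\ini(a')\ini(f).$$
The left-hand side is bihomogeneous, and hence so is its divisor
$\ini(f)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{top}
The form $f^+$ is a product of linear forms.
\end{lemma}
\begin{proof}
By Lemma \ref{noexc}, the form $f^+$ is essential. Let $g$ be an
irreducible factor of $f^+$, and choose a non-zero $\ell\in V$
vanishing on $L(g)$. Write $\ell^n/f=\gamma+\nu$ as in $(*)$, with
$n\geq\deg f$. As $\deg\gamma<0$, the highest component of $\nu$ is
$\ell^n/f^+$. So this function lies in $\CN$. It has negative degree
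along every direction of $L(g)$. By Lemma \ref{poles}, $g$ divides
$\ell^n$.
\end{proof}

\begin{proposition}\label{converse}
An essential polynomial satisfying $(*)$ is admissible.
\end{proposition}
\begin{proof}
We have proved (a). We prove (b) by induction on $r$, the case $r=1$
being trivial. Let $r\geq2$, and let $z$ be an edge. We regard $f_z$
as a polynomial on $V^*/\C z$. It is essential there, since the linear
factors of $(f_z)^+=(f^+)_z$ span $z^\perp$. Set
$\bar R=S(z^\perp)[1/f_z]$ and $d=\deg_zf\geq1$.

If $\nu\in\CN$, there is a product $\Pi$ of derivations in directions
not proportional to $z$ such that $\Pi\nu$ is polynomial along $z$. We
will use this twice.

\smallskip
{\it Step 1: $f_z$ satisfies $(*)$ on $V^*/\C z$.} Let
$\Res:R_f\to\bar R$ be the coefficient of $t^{-1}$ in the expansion at
$t=\infty$. This map commutes with $A$. An element $\psi=a/f_z^n$ of
$\bar R$, with $n\geq1$, is the image of $\phi=t^{nd-1}a/f^n$. Write
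$\phi=\gamma+\nu$ as in $(*)$. With $\Pi$ as above, we have
$\Pi\Res\nu=0$. So $\Res\nu$ lies in the space $\CN$ of the quotient
$V^*/\C z$.

Next, $\Res\gamma=P_z(t\gamma)$. By Lemma \ref{expand}, the components
of this function are the $P_z(t\gamma_j)$, where
$\gamma_j\in G_\Delta$. Consider one of the fractions which span
$G_\Delta$. Its product by $t$ is killed by $P_z$, unless exactly one
factor of the denominator, counted with multiplicity, lies outside
$z^\perp$. In that case the remaining factors span $z^\perp$, and the
image lies in $G_{\Delta\cap z^\perp}$. By Lemma \ref{expand} again,
$\Res\gamma$ vanishes at infinity on $V^*/\C z$. This proves Step 1.
By induction, $f_z$ is admissible.

\smallskip
{\it Step 2: every irreducible factor $g$ of $f_z$ divides $f$.} We
take $L(g)$ in $V^*/\C z$. By Lemma \ref{linear}, there are factors
$\ell_1,\ldots,\ell_k$ of $f_z$, of degree one, whose linear parts
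restrict to a basis of $L(g)^*$. Set
$$\psi=\frac{1}{g\,\ell_1\cdots\ell_k}\in\bar R.$$
We claim that $\Pi\psi$ has a pole along $g$, for every product $\Pi$
of derivations in non-zero directions of $V^*/\C z$. Apply first the
derivations whose directions lie in $L(g)$. They commute with $1/g$.
They do not kill $1/\ell_1\cdots\ell_k$, which has negative degree
along each of them. The result is $1/g$ times a non-zero rational
function of the $\ell_i$. Since $g$ is a polynomial in complementary
variables, this has a pole along $g$. The other derivations increase
the order of this pole, and the claim follows.

Write $\psi=a/f_z^n$ and set $\phi=t^{nd}a/f^n$, so that
$P_z\phi=\psi$. Decompose $\phi=\gamma+\nu$ as in $(*)$, and choose
$\Pi$ for $\nu$ as above. Then
$$\Pi\psi=\Pi P_z\nu=P_z\Pi\nu=\Pi\nu\in R_f.$$
By the claim, $g$ divides $f$.

\smallskip
{\it Step 3: other directions.} Condition (b) now holds for all edges
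$z_i$. By Proposition \ref{princ},
$$R_f=G_f+\sum_iS(V)[1/f_{z_i}].$$
Let $z\neq0$ be arbitrary. The operator $P_z$ kills $G_f$. It
preserves each ring $S(V)[1/f_{z_i}]$, because $f_{z_i}$ is
admissible. Hence $P_zR_f\subset R_f$, and in particular
$1/f_z=P_z(t^{\deg_zf}/f)$ lies in $R_f$.
\end{proof}

\section{Derivatives which vanish at infinity}

Let $\CD$ be the algebra of operators generated by $S(V)$ and $A$.
Since $A$ is the ring of polynomial functions on $V$, we may also view
$\CD$ as the ring of algebraic differential operators on $V$. An
element $v\in V$ then acts as minus the derivation in the direction
$v$. The module $R_f$ is holonomic from either point of view.

We use the following standard facts (see \cite{HTT}). A holonomic
module has finite length, and is a vector bundle with connection on a
dense open set. In particular, $R_f$ has finite rank over $A$. A
$\CD$-module which is coherent over the structure sheaf is a vector
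bundle. By Kashiwara's equivalence, a $\CD$-module supported on a
smooth closed subvariety is the direct image of a module on that
subvariety. We also need a theorem of Kashiwara \cite{K}: for a
non-zero regular function $g$ on a smooth irreducible affine variety
$Y$, there is a non-zero polynomial $b(s)$ with negative rational
roots such that $b(s)g^s\in\CD(Y)[s]g^{s+1}$.

\begin{proposition}\label{prime}
Let $\phi\in R_f$. Assume that the annihilator of $\phi$ in $A$ is a
prime ideal $\p$ (possibly zero) with $\p\cap V^*=0$. Then there is
$D\in A\setminus\p$ such that $D^n\phi\in G_f$ for large $n$.
\end{proposition}
\begin{proof}
Let $M$ be the $\CD$-submodule of $R_f$ formed by the elements killed
by a power of $\p$. Choose $D\notin\p$ such that the open set
$V'=\{D\neq0\}$ of $V$ has \'etale coordinates $u_1,\ldots,u_r$ in
which the variety $Y\subset V'$ of $\p$ is given by
$u_{e+1}=\cdots=u_r=0$. Set $M'=M[1/D]$, and let $\CE\subset M'$ be
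the submodule killed by $\p$. By Kashiwara's equivalence,
$$M'=\CE[\partial_{u_{e+1}},\ldots,\partial_{u_r}].$$
After shrinking $V'$, the module $\CE$ is a vector bundle on $Y$, with
connection given by $\partial_{u_1},\ldots,\partial_{u_e}$. Let us
call {\bf lattice} a finitely generated $A$-submodule $M_0\subset M$,
killed by $\p$, such that $M_0[1/D]=\CE$. Some lattice contains
$\phi$. If $M_0$ is a lattice, so is $D^nM_0$.

Fix $z\neq0$, and write $g$ for $z$ viewed as a function on $V$. It is
non-zero on $Y$, and so it acts injectively on $M'$. Let $b(s)$ be the
polynomial given by Kashiwara's theorem for $g|_Y$. Tensoring the
functional equation with $\CE$ and using the Leibniz rule, we obtain
\begin{equation}\label{bern}
b(s)\,g^s\CE\subset\CD[1/D][s]\,g^{s+1}\CE
\quad\hbox{in}\quad M'[g^{-1},s]\,g^s.
\end{equation}

We translate this into a statement on rational functions, by means of
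Malgrange's description \cite{M} of the modules $\CD[s]g^s$. For
$m\in M$ and $n\geq0$, set $[m,n]=\tau^nm(y+\tau z)\in K(\tau)$. These
functions span a space $M^z$ isomorphic to $M\otimes\C[\tau]$. Let
$\CD$ act in the variable $y$, and let $s$ act by $\tau\partial_\tau$.
For $P\in A$ and $v\in V$, we have
$$P[m,n]=[Pm,n],\qquad
v[m,n]=[vm,n]-\langle v,z\rangle[m,n+1],$$
$$s[m,n]=n[m,n]+[gm,n+1].$$
These formulas show that
$$[m,n]\mapsto s(s-1)\cdots(s-n+1)\,g^{s-n}m$$
is a $\CD[s]$-linear map from $M^z$ to $M'[g^{-1},s]g^s$. Since $g$ is
injective on $M'$, each element of its kernel is killed by a power of
$D$. Note that $[gm,0]=\partial_\tau[m,0]$. Let $M_0$ be a lattice.
Clearing denominators in (\ref{bern}), we get for each $m\in M_0$ a
relation
\begin{equation}\label{tau}
b(\tau\partial_\tau)\,(D^nm)(y+\tau z)
=\sum_jQ_j\,\partial_\tau\bigl(m_j(y+\tau z)\bigr),
\end{equation}
with $n\geq0$, $Q_j\in\CD[s]$ and $m_j\in M_0$.

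Let $k$ be the maximum of $\deg_z$ on $M_0$. It is finite, because
$M_0$ is finitely generated. The operators $Q_j$ do not increase the
degree in $\tau$, so the right-hand side of (\ref{tau}) has degree
less than $k$. If $k\geq0$, then $b(k)\neq0$, and we conclude that
$\deg_z(D^nm)<k$. We apply this to generators of $M_0$, replace $M_0$
by $D^nM_0$, and repeat. After finitely many steps we obtain
$\deg_z(D^n\phi)<0$, for some $n$ depending on $z$.

It remains to choose $n$ uniformly. The sets
$$C_n=\{z\neq0;\ \deg_z(D^n\phi)\geq0\}$$
are constructible and decreasing, and their intersection is empty.
Their closures are eventually equal to a fixed closed set. If it were
not empty, each $C_n$ would contain a dense open subset of it, and
Baire's theorem would give a common point. So $C_n$ is empty for large
$n$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{always}.} The first assertion is in Lemma
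\ref{poles}. A non-zero submodule contains an element $\phi$ with
prime annihilator $\p$. If $\p$ contains a non-zero $z\in V^*$, then
$\phi\in NG_f$. Otherwise Proposition \ref{prime} gives a non-zero
element $D^n\phi$ of $G_f$. \hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem \ref{main}.} Proposition \ref{princ} shows that
3) implies 1) and the last assertion. Clearly 1) implies 2). Assume
that $R_f=G_f\oplus C$ for some $A$-submodule $C$, and let
$\phi\in C$. By Proposition \ref{prime}, each associated prime of
$A\phi$ contains a non-zero element of $V^*$. A power of the product
of these elements kills $\phi$. Thus $C\subset\CN$, so that $(*)$
holds. By Proposition \ref{converse}, $f$ is admissible.
\hfill$\square$

\bigskip\noindent
{\bf Remark.} For general $f$, the module $G_f$ may have torsion. For
example, $1/(x_1^2+x_2^2+x_3^2+x_4^2)$ is harmonic in four variables,
and it vanishes at infinity.

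\section{Free summands}

Let $f$ be any non-constant polynomial, and let $U\subset V^*$ be the
open set where $f\neq0$. For $p\in V^*$, let $\delta_p$ be the simple
$\CD$-module supported at $p$. As an $A$-module, it is free of rank
one.

\begin{lemma}\label{finite}
Let $Q$ be a quotient of the $\CD$-module $R_f$ which is finitely
generated over $A$. Then every $v\in V$ acts locally finitely on $Q$,
and $Q$ is a finite direct sum of modules $\delta_p$.
\end{lemma}
\begin{proof}
The module $Q$ is a vector bundle with connection on $V$. Its fibre
$Q/V^*Q$ at the origin is a quotient of $R_f/V^*R_f$, which is
$H^r(U,\C)$ by Grothendieck's algebraic de Rham theorem. So there are
compact $r$-cycles $\sigma_1,\ldots,\sigma_n$ in $U$, with complex
coefficients, which define a basis of the dual of this fibre. Set
$$I_j(\phi)(h)=\int_{\sigma_j}e^{-\langle h,y\rangle}\phi(y)\,dy
\qquad(\phi\in R_f,\ h\in V).$$
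Expanding the exponential, we see that $I_j$ factors through $Q$. It
is $\CD$-linear. Hence the $I_j$ are horizontal sections of the dual
bundle, and they form a basis at every point. Moreover
$|I_j(\phi)(h)|\leq C_\phi e^{c|h|}$, with $c$ independent of $\phi$.

Fix non-zero $v\in V$ and $\phi\in Q$. Let
$v^m\phi=\sum_{i<m}a_iv^i\phi$ be the relation of least order with
coefficients in the field $\C(V)$. On a generic line $h_0+tv$, the
functions $I_j(\phi)$ span the solutions of
$$(-\partial_t)^mu=\sum_{i<m}a_i(-\partial_t)^iu.$$
So all solutions have at most exponential growth. It follows that the
$a_i$ are bounded as $t\to\infty$. Indeed, the equation would
otherwise have a formal solution with an exponential factor $e^{q(t)}$
where $q$ has degree greater than one, and by the asymptotic existence
theorem \cite{W} an actual solution of that growth in some sector.

By induction, every $v^k\phi$ is a combination of
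$\phi,\ldots,v^{m-1}\phi$ with coefficients of degree at most $0$
along $v$. Embed $Q$ in a free $A$-module of finite rank. The
coordinates of the $v^k\phi$ are then polynomials of bounded degree
along $v$. So the $v^k\phi$ span a finite dimensional space over the
field of $v$-invariant rational functions on $V$. Let $\mu$ be the
monic minimal polynomial of $v$ on this space. On a generic line
$h_0+tv$, each root $\lambda$ of $\mu$ gives a non-zero section
$\phi'$ with $v\phi'=\lambda\phi'$, which is a linear combination of
the $v^k\phi$. Some $I_j(\phi')$ is then a non-zero multiple of
$e^{-\lambda t}$ on this line, whence $|\lambda|\leq c|v|$. The
coefficients of $\mu$ are thus bounded rational functions, and so they
are constant.

This proves local finiteness. Therefore the support of $Q$ in $V^*$ is
finite, and the last assertion follows from Kashiwara's equivalence.
\end{proof}

Let $B_p$ be a small ball centred at $p$, and let $H$ be a generic
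affine hyperplane of $V^*$. We set
$$\beta(f)=\sum_{p\in V^*}\dim H^r(U\cap B_p,\C),\qquad
\rho(f)=(-1)^r\bigl(\chi(U)-\chi(U\cap H)\bigr),$$
where $\chi$ is the Euler characteristic. Let $N_f$ be the
intersection of the kernels of all $A$-linear maps $R_f\to A$.

\begin{theorem}\label{free}
For every non-constant $f$, the number $\beta(f)$ is finite, and
$$R_f=F\oplus N_f$$
where $F$ is a free $A$-module of rank $\beta(f)$. The module $N_f$
has no non-zero free quotient, and its rank is $\rho(f)-\beta(f)$. In
particular, $R_f$ is the direct sum of a free module and a torsion
module if and only if $\beta(f)=\rho(f)$.
\end{theorem}
\begin{proof}
Let $j$ be the inclusion of $U$ in $V^*$. The Riemann-Hilbert
correspondence \cite{HTT} sends $R_f$ to $Rj_*\C[r]$, and $\delta_p$
to the skyscraper sheaf at $p$. By adjunction,
$\Hom_\CD(R_f,\delta_p)$ is dual to $H^r(U\cap B_p,\C)$. As $R_f$ has
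finite length, it has a largest quotient $Q_f$ which is a sum of
modules $\delta_p$, and the number of summands is $\beta(f)$.

We claim that $N_f$ is the kernel of $R_f\to Q_f$. It is contained in
this kernel, because $Q_f$ is free over $A$. Conversely,
$R_f^\vee=\Hom_A(R_f,A)$ is naturally a $\CD$-module. It is finitely
generated over $A$, because $R_f$ has finite rank. The evaluation map
$R_f\to\Hom_A(R_f^\vee,A)$ is $\CD$-linear, its kernel is $N_f$, and
its image is finitely generated over $A$. By Lemma \ref{finite}, it
factors through $Q_f$. This proves the claim.

Since $Q_f$ is free, we get $R_f=F\oplus N_f$. A linear form on $N_f$
extends to $R_f$, and so it is zero. It remains to compute the rank of
$R_f$. At a generic $h\in V$, the module $R_f$ is locally free over
$A$. Its Koszul complex at $h$ is the algebraic de Rham complex of $U$
with differential $d-dh\wedge$. So the rank is $(-1)^r$ times the
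Euler characteristic of this complex. By Sabbah's comparison theorem
\cite{S}, its cohomology is that of the pair $(U,U\cap\{h=c\})$ for
large $|c|$. The rank is therefore $\rho(f)$.
\end{proof}

Suppose that $f$ is homogeneous. The points which contribute to
$\beta(f)$ form a finite set stable under homotheties. Thus
$\beta(f)=\dim H^r(U,\C)$. Also $\chi(U)=0$, and $U\cap H$ is the
complement of a generic hyperplane in the projectivization of $U$. By
a theorem of Dimca and Papadima \cite{DP}, $\rho(f)$ is then the
degree of the gradient map of $f$ on projective space.

\bigskip\noindent
{\bf Example.} Let $f$ be the determinant of size $n\geq2$, the
Pfaffian of size $2n\geq4$, or a non-degenerate quadratic form in an
even number $r$ of variables. The gradient map is birational. The set
$U$ retracts onto a closed connected orientable manifold of dimension
$r$, respectively $U(n)$, $U(2n)/Sp(n)$ and
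$(S^1\times S^{r-1})/\pm1$. So $\beta(f)=\rho(f)=1$, and $R_f$ is the
direct sum of its torsion submodule and of a free module of rank one.

\bigskip\noindent
{\bf Remark.} For a reduced form of degree $d$ in three variables with
$k$ irreducible factors, the projectivization of $U$ has Betti numbers
$1$, $k-1$, $\beta(f)$. This gives $\rho(f)-\beta(f)=d-k$, so that
only line arrangements satisfy the criterion. We do not have an
explicit list of the solutions of $\beta(f)=\rho(f)$ in general. Such
a list would include all forms with vanishing Hessian, since these
have $\rho(f)=0$.

\bigskip
Finally, we determine when all the assertions of the theorem of Brion
and Vergne hold together.

\begin{theorem}\label{rigid}
For an essential polynomial $f$, the following conditions are
equivalent:

1) $R_f=G_f\oplus NG_f$, and $G_f$ is a free $A$-module.

2) $R_f/NG_f$ is a finitely generated $A$-module.

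3) $f$ is a product of polynomials of degree one.
\end{theorem}
\begin{proof}
Since $R_f$ has finite rank, 1) implies 2). Assume 2), and note that
$NG_f$ is a $\CD$-submodule. Let $g$ be an irreducible factor of $f$,
and choose a non-zero $\ell\in V$ vanishing on $L(g)$. By Lemma
\ref{finite}, there is a non-zero polynomial $\mu$ in one variable
such that $\mu(\ell)/f\in NG_f$. This function has negative degree
along every direction of $L(g)$. By Lemma \ref{poles}, $g$ divides
$\mu(\ell)$. So $g$ has degree one.

Assume 3). Then $f$ is admissible, and $G_f\simeq R_f/NG_f$. By the
usual reduction to partial fractions (see \cite{DCP}), $R_f$ is
spanned by $NG_f$ and by the fractions
$1/\ell_1^{n_1}\cdots\ell_r^{n_r}$, where $n_i\geq1$ and the $\ell_i$
are factors of $f$ with independent linear parts. These are
derivatives of the finitely many fractions $1/\ell_1\cdots\ell_r$. So
$R_f/NG_f$ is finitely generated, and it is free by Lemma
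\ref{finite}.
\end{proof}

\end{document}
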